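\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Id}{\mathrm{Id}}

\title{Permutative lifts and de Bruijn tori over arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A de Bruijn torus, or perfect map, is an array with periods $r$ and $s$ in which every $u\times v$
pattern over a given alphabet occurs exactly once per period. We show that the elementary necessary
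conditions on these parameters are sufficient for every alphabet. Paterson had proved this when the
size of the alphabet is a prime power. As part of the argument, we prove the Perfect Factor
Conjecture: the de Bruijn graph of words of length $v$ on $c$ letters splits into cycles of length $n$
whenever $n>v$ and $n$ divides $c^v$. Both results are obtained by lifting periodic sequences through
permutative codes with prescribed return permutations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and overview.}
For all $c\geq 2$ and $v\geq 1$, there is a periodic sequence on $c$ letters which contains every word
of length $v$ exactly once per period \cite{dB}. Two generalisations of these de Bruijn sequences have
been studied at length. In a {\em perfect factor}, the words are distributed over several cycles of a
common length $n$. In a {\em perfect map}, or {\em de Bruijn torus}, the words are replaced by
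rectangular patterns and the cycle by a torus. Perfect maps go back to Reed and Stewart \cite{RS}.
Their theory was developed in \cite{FFMS,Cock,Etzion,HI1}, among others, and they appear among the
universal cycle problems of Chung, Diaconis and Graham \cite{CDG}. In both settings, a count and a look
at the constant pattern give necessary conditions on the parameters. The two basic questions are the
following.
\begin{itemize}
\item Does a perfect factor exist for all parameters that satisfy the necessary conditions?
\item Does a perfect map exist for all parameters that satisfy the necessary conditions?
\end{itemize}
Positive answers have been conjectured since the 1990s, see \cite{Mitchell,MP} for the first question
and \cite{HI2,PatersonII,HMP} for the second.

For $c=2$, the questions were settled by Etzion \cite{Etzion} and Paterson \cite{PatersonBinary},
respectively, and Paterson extended both results to prime powers $c$
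\cite{PatersonFactors,PatersonI}. For general $c$, Mitchell \cite{Mitchell} constructed perfect
factors when $n$ is divisible by a prime power larger than $v$, and Mitchell and Paterson \cite{MP}
completed the cases $v\leq 6$. The problem arose again in \cite{GSW}. Perfect maps over general
alphabets were obtained for $2\times 2$ windows by Hurlbert, Mitchell and Paterson \cite{HMP}, and by
Paterson \cite{PatersonII} when a single prime contributes a sufficiently large power to both periods.
Further families can be found in \cite{HI1,HI2,KNP}. We are not aware of a previous solution of either
problem for all alphabets.

The difficulty is that the prime factors of $c$ cannot be treated independently. For instance, let
$u,v\geq 2$, and consider a perfect map over $\Z_2\times\Z_3$ with window $u\times v$, vertical period
$2^{uv}$ and horizontal period $3^{uv}$. If its binary coordinate were determined by any one of its
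windows, it would have exactly $2^{uv}$ translates. Its horizontal period would then divide both
$2^{uv}$ and $3^{uv}$, so that its rows would be constant, which is impossible. The same applies to the
ternary coordinate. Hence, each coordinate has to be read with the help of the other.\smallskip

Our starting point is the work of Kang and J\"ager \cite{KJ} on lifts of subshifts under permutative
block codes in the sense of Hedlund \cite{Hedlund}. They represent such a lift as a skew product and
show that its minimal components are governed by {\em return permutations}. In their Toeplitz
constructions, they control these permutations by filling a short hole at the end of each period, and
they use an Euler circuit to arrange the fillings \cite[Theorems 1.3 and 1.5, Lemma 3.2 and Section
6]{KJ}. We apply this principle to periodic sequences, where the cycle type of the return permutation
determines the periods of the lift. In doing so, we let the code used for one prime depend on
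information that can be read from the other primes. In situations like the one above, we confine this
dependence to a short hole, and we construct an Euler circuit in which the hole can be recognised
without any further information.

\subsection{Presentation of the main results}
Let $\cA$ be an alphabet with $c\geq 2$ letters. The {\em $u\times v$ window} of an array
$X:\Z^2\to\cA$ at $(i,j)$ is the pattern $\big(X(i+i',j+j')\big)_{0\leq i'<u,\,0\leq j'<v}$. We call
$X$ a {\em perfect map of type $(r,s;u,v)$} if it has the periods $(r,0)$ and $(0,s)$ and the map that
sends $(i,j)\in\Z_r\times\Z_s$ to the window at $(i,j)$ is a bijection onto $\cA^{u\times v}$.

\begin{thm}\label{t.maps}
Let $c\geq 2$ and $r,s,u,v\geq 1$. A perfect map of type $(r,s;u,v)$ on $c$ letters exists if and only
if the following hold:
\begin{itemize}
\item[(i)] $rs=c^{uv}$;
\item[(ii)] $r>u$ or $r=u=1$;
\item[(iii)] $s>v$ or $s=v=1$.
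\end{itemize}
\end{thm}

The proof is given in Section~\ref{Maps}. It relies on the one-dimensional problem, which is also the
special case $u=1$. A {\em perfect factor of type $(n;v)$} is a shift-invariant set
$\cZ\subseteq\cA^\Z$ whose points all have least period $n$, such that $x\mapsto x_0\ldots x_{v-1}$ is
a bijection from $\cZ$ to $\cA^v$. Equivalently, it is a partition of the de Bruijn graph with vertex
set $\cA^v$ into directed cycles of length $n$.

\begin{thm}\label{t.factors}
Let $c\geq 2$ and $n,v\geq 1$. A perfect factor of type $(n;v)$ on $c$ letters exists if and only if
$n$ divides $c^v$ and either $n>v$ or $n=v=1$.
\end{thm}

This is proved in Section~\ref{Factors}. Recall that a block code $h:\cA^{v+1}\to\cA$ is {\em
permutative} if it is bijective in its first and in its last variable whenever the other variables are
fixed. We write $\eta_h$ for the associated sliding block code. It is observed in \cite[Section
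4.4]{KJ} that for $v=1$ the lift of a fixed point can split into orbits of arbitrary sizes. For longer
codes, we obtain the following.

\begin{cor}\label{c.codes}
Let $c,n\geq 2$ and $v\geq 1$. There exists a permutative block code $h:\Z_c^{v+1}\to\Z_c$ such that
all orbits in $\eta_h^{-1}(0^\Z)$ have size $n$ if and only if $n$ divides $c^v$ and $n>v$.
\end{cor}

We use Paterson's theorems for prime powers, stated as Theorem~\ref{t.paterson} below. Apart from these
and Euler's criterion, the proofs are self-contained. Several ingredients are adaptations of known
constructions. Lifting by difference operators goes back to Lempel \cite{Lempel} and was used for
arrays in \cite{FFMS}. Combining coprime alphabets by means of a known phase is Mitchell's idea
\cite{Mitchell}, and cyclic codes were brought into the subject in \cite{MP}. Building arrays from
shifted columns is the method of \cite{Cock,Etzion}. The main new steps are
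Proposition~\ref{p.one_prime} and Proposition~\ref{p.two_primes}. We do not settle the analogous
problem for tori of dimension three or more.\medskip

Section~\ref{Prelim} fixes notation and collects the results that we quote. In
Section~\ref{Registers}, we introduce lifts with a position-dependent code and show how to prescribe
their return permutations. Perfect factors are constructed in Section~\ref{Factors} and perfect maps in
Section~\ref{Maps}.

\section{Preliminaries}\label{Prelim}

\subsection{Notation and necessary conditions}
The shift on $\cA^\Z$ is given by $\sigma(x)_i=x_{i+1}$, and we write
$x_{[i,i+v)}=x_i\ldots x_{i+v-1}$. A sequence is {\em $n$-periodic} if $\sigma^nx=x$. For arrays, the
first coordinate $i$ is vertical and the second coordinate $j$ is horizontal. We denote the field with
$q$ elements by $\F_q$, the cardinality of a set $B$ by $\#B$, and Euler's totient function by
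$\varphi$. We fix a letter $0\in\cA$.

Condition (i) in Theorem~\ref{t.maps} is clearly necessary. If $r\leq u$ and the zero window occurs at
$(i,j)$, then it also occurs at $(i+1,j)$, so that $r=1$. In this case all columns are constant, which
forces $u=1$. This shows that (ii) is necessary, and (iii) follows by transposition. Similarly, a
perfect factor has $c^v$ points, so that $n$ divides $c^v$. If $n\leq v$, then it contains $0^\Z$.
Hence $n=1$, all its points are constant, and $v=1$. It therefore remains to prove sufficiency in both
theorems.

\subsection{Prime powers and Euler circuits}

\begin{thm}[Paterson]\label{t.paterson}
Let $q$ be a prime power.
\begin{itemize}
\item[(a)] If $n$ divides $q^v$ and $n>v$, then there exists a perfect factor of type $(n;v)$ on $q$
letters \cite{PatersonFactors}.
\item[(b)] If $rs=q^{uv}$, $r>u$ and $s>v$, then there exists a perfect map of type $(r,s;u,v)$ on $q$
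letters \cite{PatersonI}.
\end{itemize}
\end{thm}

Directed graphs may have loops and multiple edges. Such a graph is {\em balanced} if indegree and
outdegree agree at every vertex. By Euler's criterion, a finite balanced graph whose underlying
undirected graph is connected has a closed walk that uses every edge exactly once.

\section{Registers and their return permutations}\label{Registers}

\subsection{Registers and bridges}

\begin{definition}
Let $v\geq 0$ and $m\geq 1$. A {\em register of order $v$ with clock $m$} is a set
$\cC\subseteq\cA^\Z$ with $\sigma^m\cC=\cC$ such that, for every $i\in\Z$, the map
$x\mapsto x_{[i,i+v)}$ is a bijection from $\cC$ to $\cA^v$. Its {\em return permutation} is
$\Phi=\sigma^m|_{\cC}$.
\end{definition}

We identify $\Phi$ with a permutation of $\cA^v$ by means of $x\mapsto x_{[0,v)}$. A perfect factor of
type $(n;v)$ is thus a register of order $v$ with clock $1$ whose return permutation has only cycles of
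length $n$.

Suppose that $v\geq 1$ and $\cA$ is an abelian group. In a register, we have
$x_{i+v}=f_i(x_{[i,i+v)})$ for maps $f_i$ that depend only on $i\bmod m$. Since $x_{[i+1,i+v+1)}$
determines $x_i$, each $f_i$ is bijective in its first variable. Hence $\cC$ is the lift of $0^\Z$
under the permutative rules
\begin{equation}\label{e.code}
h_i(w_0\ldots w_v) \ = \ w_v-f_i(w_0\ldots w_{v-1}) \ ,
\end{equation}
where $h_i$ is applied at position $i$. The permutation $\Phi$ corresponds to the return permutation of
\cite{KJ} for one full period.

It is convenient to assemble registers from finite pieces. A {\em bridge} of order $v\geq 1$ and length
$m\geq 1$ is a set $\cB\subseteq\cA^{m+v}$ such that $x\mapsto x_{[i,i+v)}$ is a bijection from $\cB$ to
$\cA^v$ for all $0\leq i\leq m$. It induces the permutation
$\Phi_\cB:x_{[0,v)}\mapsto x_{[m,m+v)}$ of $\cA^v$. The following facts are immediate from the
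definitions.
\begin{itemize}
\item Let $\cB,\cB'$ be bridges of order $v$ and lengths $m,m'$. The words of length $m+m'+v$ that
begin with a word of $\cB$ and end with a word of $\cB'$ form a bridge, the {\em concatenation} of
$\cB$ and $\cB'$. Its permutation is $\Phi_{\cB'}\circ\Phi_\cB$.
\item The set $\{x\in\cA^\Z\mid x_{[km,km+m+v)}\in\cB\text{ for all }k\in\Z\}$ is a register with clock
$m$ and return permutation $\Phi_\cB$. Conversely, the restriction of a register with clock $m$ to
$[0,m+v)$ is a bridge that induces its return permutation.
\item The {\em rotation bridge} $\{w_0\ldots w_{v-1}w_0\mid w\in\cA^v\}$ has length $1$ and rotates
words cyclically. The concatenation of $v$ copies of it induces the identity.
\end{itemize}
Over a field, a register or a bridge is called {\em linear} if it is a vector space. Concatenation
preserves linearity.

\subsection{Prescribing the return permutation}
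Registers with trivial return permutation are closely related to Mitchell's perfect multifactors
\cite{Mitchell}. The following linear version is known from coding theory \cite{HT}.

\begin{lem}\label{l.trivial}
For $m\geq 1$ and $0\leq k\leq m$, there exists a linear register $\cK\subseteq\F_q^\Z$ of order $k$
with clock $m$ that consists of $m$-periodic sequences.
\end{lem}
\begin{proof}
We use induction on $m$. The cases $k=0$ and $k=m$ are trivial. If $0<k\leq m/2$, take the bridge given
by the parameters $(k,m-k)$ and concatenate it with $k$ rotation bridges.

Now let $m/2<k<m$. By the previous case, there is a subspace of $\F_q^{\Z_m}$ that projects bijectively
onto every set of $m-k$ cyclically consecutive coordinates. Its orthogonal complement projects
bijectively onto the complements of these sets, which are the sets of $k$ cyclically consecutive
coordinates.
\end{proof}

We call a permutation $T$ of $\cA^v$ {\em triangular} if, for every $t\leq v$, the first $t$ letters of
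$T(w)$ depend only on the first $t$ letters of $w$. The induced maps on $\cA^t$ are then surjective,
and hence bijective. The next statement plays the role of the hole-filling lemma \cite[Lemma 3.2]{KJ}.

\begin{lem}\label{l.prescribe}
Let $m\geq v\geq 1$.
\begin{itemize}
\item[(a)] Every triangular permutation $T$ of $\F_q^v$ is induced by a bridge of length $m$.
\item[(b)] For every divisor $k$ of $q^v$, there is a triangular permutation of $\F_q^v$ whose cycles
all have length $k$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Lemma~\ref{l.trivial} provides a bridge of length $m$ that induces the identity. In each of its
words, replace the last $v$ letters by their image under $T$. Every interval $[i,i+v)$ with
$0\leq i\leq m$ meets $[m,m+v)$ in an initial segment, on which $T$ acts bijectively. Therefore the new
words again form a bridge. Their first $v$ letters are unchanged since $m\geq v$, so this bridge induces
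$T$.

(b) Read words as base $q$ expansions of residues modulo $q^v$, with the least significant digit first,
and add $q^v/k$.
\end{proof}

\subsection{Linear lifts}
A {\em permutative operator} of order $k\geq 0$ with clock $m$ is a map $L:\F_q^\Z\to\F_q^\Z$ of the
form
\[
(Lx)_i \ = \ \sum_{t=0}^k a_t(i)\,x_{i+t} \ ,
\]
where the coefficients $a_t$ are $m$-periodic and $a_0(i)a_k(i)\neq 0$ for all $i$. Such an operator
commutes with $\sigma^m$. For example, if $h$ is a polynomial with $h(0)\neq 0$, then $h(\sigma^m)$ is
a permutative operator of order $m\deg h$.

\begin{lem}\label{l.lift}
\begin{itemize}
\item[(a)] If $\cC$ is a register of order $v$ and $L$ is a permutative operator of order $k$, both
with clock $m$, then $L^{-1}\cC$ is a register of order $v+k$ with clock $m$.
\item[(b)] Every linear register of order $k$ with clock $m$ is the kernel of a permutative operator of
order $k$ with clock $m$.
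\end{itemize}
\end{lem}
\begin{proof}
(a) Fix $i\in\Z$. Solving the recursion in both directions shows that $x\mapsto(x_{[i,i+k)},Lx)$ is a
bijection from $L^{-1}\cC$ to $\F_q^k\times\cC$. Moreover, the word $x_{[i,i+k+v)}$ corresponds
bijectively to the pair $\big(x_{[i,i+k)},(Lx)_{[i,i+v)}\big)$, and the second entry of this pair
parametrises $\cC$.

(b) For $k=0$, take $L=\Id$. Otherwise the maps $f_i$ in (\ref{e.code}) are linear, and the rules $h_i$
define the required operator.
\end{proof}

\section{Existence of perfect factors}\label{Factors}

The case $n=v=1$ of Theorem~\ref{t.factors} is realised by the constant sequences. Throughout this
section, we assume that $n>v\geq 1$ and that $n$ divides $c^v$. We write
\[
c \ = \ q_1\cdots q_d \qquad\text{and}\qquad n \ = \ P_1\cdots P_d \ ,
\]
where $q_t>1$ and $P_t\geq 1$ are powers of the prime $p_t$ and the $p_t$ are distinct. Thus $P_t$
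divides $q_t^v$. We order the primes in such a way that
\begin{equation}\label{e.order}
\varphi(P_1)\ \geq\ \varphi(P_2)\ \geq\ \ldots\ \geq\ \varphi(P_d) \ ,
\end{equation}
with the indices for which $P_t=1$ at the end. Finally, we let $m_t=P_1\cdots P_{t-1}$, so that $m_1=1$
and $m_{d+1}=n$.

\subsection{One prime at a time}
The ordering (\ref{e.order}) ensures that there are enough lifts which preserve $n$-periodicity. This
is due to the following observation.

\begin{lem}\label{l.degrees}
Let $P>1$ be a power of the prime $p$, and let $N=PN'$ with $p\nmid N'$. Suppose that
$\ell-1\leq\varphi(P)$ for every prime divisor $\ell$ of $N'$. Then every integer $w$ with
$P/p\leq w<N$ can be written as $w=j+\deg h$, where $P/p\leq j<P$ and $h\in\F_p[z]$ is such that
$(z-1)^Ph$ divides $z^N-1$.
\end{lem}
\begin{proof}
Let $\chi_g$ be the $g$-th cyclotomic polynomial, which has degree $\varphi(g)$. Over $\F_p$, we have
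\[
z^N-1 \ = \ (z^{N'}-1)^P \ = \ (z-1)^P\prod_{g\mid N',\ g>1}\chi_g^P \ .
\]
We start with the interval of the $\varphi(P)$ admissible values of $j$. Then we allow the factors
$\chi_g$ in $h$ one after another, in increasing order of $g$ and $P$ times each. Suppose that the
values of $j+\deg h$ obtained so far form an interval with at least $\varphi(g)$ elements. Then, after
allowing one more factor $\chi_g$, they again form an interval.

This condition is always met. If $g$ is prime, then $\varphi(g)\leq\varphi(P)$ by assumption. Otherwise
$g=\ell g'$ with $\ell$ prime and $g'>1$. Since $\ell\leq\varphi(P)+1\leq P$, we obtain
$\varphi(g)\leq\ell\varphi(g')\leq P\varphi(g')$, and the factors $\chi_{g'}$ have already enlarged the
interval by $P\varphi(g')$. At the end, the largest value is $P-1+P(N'-1)=N-1$.
\end{proof}

\begin{prop}\label{p.one_prime}
For every $t\in\{1,\ldots,d\}$, there exists a register $\cC_t$ over $\F_{q_t}$ of order $v$ with clock
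$m_t$ such that all points of $\cC_t$ are $n$-periodic and all cycles of its return permutation have a
length divisible by $P_t$.
\end{prop}
\begin{proof}
We omit the index $t$. If $P=1$, then $m=n>v$ and Lemma~\ref{l.trivial} applies. Hence, assume $P>1$
and let
\[
e \ = \ P/p \ , \qquad N \ = \ n/m \ , \qquad \Delta \ = \ \sigma^m-\Id \ .
\]
As we work in characteristic $p$, we have $\Delta^e=\sigma^{me}-\Id$ and $\Delta^P=\sigma^{mP}-\Id$. We
distinguish four cases, which together cover all possibilities.\smallskip

{\em Case 1: $v\geq me$.} Write $v=mw+k$ with $0\leq k<m$, so that $e\leq w<N$. By (\ref{e.order}),
Lemma~\ref{l.degrees} applies and gives $w=j+\deg h$ with $e\leq j<P$. Let $\cK$ be the register of
order $k$ from Lemma~\ref{l.trivial}. Since $k<m$, there exists an $m$-periodic sequence
$\omega\notin\cK$. The set $\omega+\cK$ is again a register of order $k$ with clock $m$. By
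Lemma~\ref{l.lift}(a),
\[
\cC \ = \ \left\{x\in\F_q^\Z \mid \Delta^jh(\sigma^m)x\in\omega+\cK\right\}
\]
is a register of order $k+mj+m\deg h=v$.

Every $x\in\cC$ satisfies $\Delta^{j+1}h(\sigma^m)x=0$. As $(z-1)^{j+1}h$ divides $z^N-1$, this shows
that $x$ is $n$-periodic. In particular, the length of the $\Phi$-cycle of $x$ divides $N$. If this
length is not divisible by $P$, then it divides $N/p$. In this case $x'=h(\sigma^m)x$ is annihilated by
both $(z-1)^{j+1}$ and $z^{N/p}-1$, evaluated at $z=\sigma^m$. The greatest common divisor of these
polynomials is $(z-1)^e$. Hence $\Delta^ex'=0$, and therefore $\Delta^jx'=0$. This contradicts
$0\notin\omega+\cK$.\smallskip

In the remaining cases, we construct a register whose cycles all have length exactly $P$. This
suffices, since $mP$ divides $n$.\smallskip

{\em Case 2: $m=1$ and $v<e$.} Then $v<P$, and we can use the perfect factor of type $(P;v)$ from
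Theorem~\ref{t.paterson}(a).\smallskip

{\em Case 3: $v\leq m$.} We apply Lemma~\ref{l.prescribe} with $k=P$.\smallskip

{\em Case 4: $1<m<v<me$.} Here $t>1$, so that (\ref{e.order}) yields
$m\geq P_1>\varphi(P_1)\geq\varphi(P)\geq e$. Define a triangular permutation $T$ of $\F_q^m$ by
\[
T(x)_i \ = \ \begin{cases} x_0+1 & \text{if } i=0 \ ,\\ x_i+x_{i-1} & \text{if } 0<i<e \ ,\\
x_i & \text{if } e\leq i<m \ . \end{cases}
\]
Let $\cD$ be a register of order $m$ with clock $m$ and return permutation $T$, as provided by
Lemma~\ref{l.prescribe}(a). Consecutive blocks $y_{[km,km+m)}$ of a point $y\in\cD$ are related by $T$.
Consequently, $\Delta^ey$ equals $1$ at the positions congruent to $e-1$ modulo $m$ and vanishes
elsewhere. Thus
\begin{equation}\label{e.nilpotent}
\Delta^ey\neq 0 \quad\text{and}\quad \Delta^{e+1}y=0 \qquad\text{for all } y\in\cD \ .
\end{equation}
Write $v=m+mw+k$ with $w\geq 0$ and $1\leq k\leq m$. Then $v<me$ implies $w+2\leq e$. By
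Lemmas~\ref{l.trivial} and \ref{l.lift}(b), there is a permutative operator $L$ of order $k$ with clock
$m$ whose kernel consists of $m$-periodic sequences. The set
\[
\cC \ = \ \left\{x\in\F_q^\Z\mid L\Delta^wx\in\cD\right\}
\]
is a register of order $v$. Let $x\in\cC$. Since $L$ commutes with $\Delta$, it follows from
(\ref{e.nilpotent}) that $\Delta^ex\neq 0$ and $L\Delta^{w+e+1}x=0$. The latter gives
$\Delta^{w+e+2}x=0$. As $w+e+2\leq 2e\leq P$, we obtain $\Phi^Px=x$ and $\Phi^ex\neq x$. Hence, the
cycle of $x$ has length $P$.
\end{proof}

\subsection{Combining the primes}

\begin{proof}[\textit{\bfseries Proof of Theorem~\ref{t.factors}}]
By induction on $t$, we construct registers $\cZ_t$ of order $v$ with clock $1$ over
$\F_{q_1}\times\ldots\times\F_{q_t}$ whose points are $n$-periodic and have least periods divisible by
$m_{t+1}$. Then $\cZ_d$ is the required perfect factor.

We start with $\cZ_1=\cC_1$. Suppose that $\cZ_{t-1}$ is given. Since the size of each of its orbits is
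divisible by $m_t$, there is a map $\theta:\cZ_{t-1}\to\Z_{m_t}$ with $\theta(\sigma y)=\theta(y)+1$.
Let
\[
\cZ_t \ = \ \left\{(y,x)\mid y\in\cZ_{t-1},\ x\in\sigma^{\theta(y)}\cC_t\right\} \ .
\]
This set is well defined because $\sigma^{m_t}\cC_t=\cC_t$. It is shift-invariant and consists of
$n$-periodic points. Any prescribed pair of words of length $v$ determines first a unique $y$ and then
a unique $x$, so $\cZ_t$ is a register of order $v$. Finally, suppose that $\sigma^k$ fixes $(y,x)$.
Then $m_t$ divides $k$, and the $(k/m_t)$-th power of the return permutation of $\cC_t$ has a fixed
point. By Proposition~\ref{p.one_prime}, $m_tP_t=m_{t+1}$ divides $k$.
\end{proof}

\begin{proof}[\textit{\bfseries Proof of Corollary~\ref{c.codes}}]
If $h$ is permutative, then any $v$ consecutive letters extend uniquely to a point of
$\eta_h^{-1}(0^\Z)$. This set is therefore a register of order $v$ with clock $1$. Conversely, every
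such register is of this form by (\ref{e.code}). The claim now follows from Theorem~\ref{t.factors}.
\end{proof}

\section{Existence of perfect maps}\label{Maps}

If $u=1$, then a perfect map of type $(r,s;1,v)$ is obtained by taking as its rows one point from each
of the $r=c^v/s$ orbits of a perfect factor of type $(s;v)$. The case $v=1$ follows by transposition.
Hence, we assume from now on that
\[
u,v\geq 2 \ , \qquad r>u \ , \qquad s>v \ , \qquad rs=c^{uv} \ .
\]
For a prime divisor $p$ of $c$, we denote by $q_p$, $r_p$ and $s_p$ the largest powers of $p$ that
divide $c$, $r$ and $s$. Thus $r_ps_p=q_p^{uv}$. We call $p$ {\em wide} if $r_p\leq u$, {\em tall} if
$s_p\leq v$, and {\em central} otherwise. Since $uv<2^{uv}$, a wide prime satisfies $s_p>v$ and a tall
prime satisfies $r_p>u$. Transposition exchanges wide and tall primes. Note also that
\begin{equation}\label{e.wide}
r_p \text{ divides } q_p^{u-1} \text{ if $p$ is wide} \ , \qquad
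s_p \text{ divides } q_p^{v-1} \text{ if $p$ is tall} \ ,
\end{equation}
because $k\leq 2^{k-1}$ for all $k\geq 1$.

In each construction below, the number of positions on the torus equals the number of patterns. It
therefore suffices to check that a window determines its position.

\subsection{Euler circuits with trivial return permutation}
Part (a) of the following lemma is a form of the shift sequence construction of \cite{Cock,Etzion}.
Part (b) will be used to mark a hole.

\begin{lem}\label{l.euler}
Let a finite cyclic group $G$ act freely on a finite nonempty set $B$, and let $k\geq 2$ and $m\geq 1$.
If $\#G$ is even, assume that $m\,\#B/\#G$ is even as well. Let $N=m(\#B)^k/\#G$.
\begin{itemize}
\item[(a)] There exists an $N$-periodic sequence $(y_j)_{j\in\Z}$ in $B$ with the following property.
If $j\equiv j'\bmod m$, $g\in G$ and $y_{j+t}=gy_{j'+t}$ for all $0\leq t<k$, then $j\equiv j'\bmod N$
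and $g$ is the identity.
\item[(b)] Suppose that $m=1$ and that $B'$ is a nonempty, proper and $G$-invariant subset of $B$. Then
the sequence can be chosen such that $y_j,\ldots,y_{j+k-1}$ all belong to $B'$ if and only if
$0\leq (j\bmod N)<(\#B')^k/\#G$.
\end{itemize}
\end{lem}
\begin{proof}
Consider the graph with vertex set $\Z_m\times B^{k-1}$ and edge set $\Z_m\times B^k$, in which the
edge $(t,b_0\ldots b_{k-1})$ leads from $(t,b_0\ldots b_{k-2})$ to $(t+1,b_1\ldots b_{k-1})$. This graph
is balanced and connected. The group $G$ acts diagonally on the letters, and this action is free on
vertices and on edges. Hence, the quotient graph is balanced and connected and has $N$ edges.

Take any Euler circuit of the quotient and lift it to a path. This gives letters
$y_0,\ldots,y_{N+k-2}$ and an element $g_0\in G$ such that $y_{N+t}=g_0y_t$ for $0\leq t\leq k-2$. We
claim that $g_0$ is trivial. Write $G$ additively and choose an equivariant map $\gamma:B\to G$. The
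label $\gamma(b_1)-\gamma(b_0)$ of an edge is $G$-invariant, and each element of $G$ is the label of
exactly $m(\#B)^k/(\#G)^2$ edges of the quotient. Summing along the circuit, we obtain
\[
g_0 \ = \ \gamma(y_N)-\gamma(y_0) \ = \ \frac{m(\#B)^k}{(\#G)^2}\sum_{g\in G}g \ .
\]
The last sum vanishes if $\#G$ is odd. If $\#G$ is even, then it has order $2$ and the factor in front
of it is even. Thus $g_0=0$, and the path extends to an $N$-periodic one. In the situation of (a), the
$j$-th and the $j'$-th edge of this path have the same image in the quotient. Hence
$j\equiv j'\bmod N$, and $g$ is trivial because it fixes $y_j$.

For (b), split the edges of the quotient into those with all letters in $B'$ and the remaining ones.
The former make up a balanced and connected graph on the vertices with all letters in $B'$. The latter
make up a balanced graph on all vertices. This graph is connected as well, since appending a fixed
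letter $b\notin B'$ repeatedly leads from any vertex to $b\ldots b$. We choose Euler circuits of the two
graphs that start at a common vertex and traverse one after the other.
\end{proof}

\subsection{Adding a prime}
Once a perfect map is available for some of the primes, it provides the phases needed for all others.
Compare \cite{PatersonII}.

\begin{lem}\label{l.add}
Let $\Pi$ be a nonempty set of prime divisors of $c$, and let $c'$, $r'$ and $s'$ be the products of
the numbers $q_p$, $r_p$ and $s_p$ over $p\in\Pi$. If there exists a perfect map of type $(r',s';u,v)$
on $c'$ letters, then there exists a perfect map of type $(r,s;u,v)$ on $c$ letters.
\end{lem}
\begin{proof}
Let $X$ be the given perfect map. Then $r'>u$ and $s'>v$ by the necessary conditions. By induction, it
suffices to add one prime $p\notin\Pi$. If $p$ is central, we pair $X$ with a perfect map of type
$(r_p,s_p;u,v)$ from Theorem~\ref{t.paterson}(b) and apply the Chinese Remainder Theorem.

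Otherwise, we may assume by transposition that $p$ is wide. By (\ref{e.wide}) and
Lemma~\ref{l.prescribe}, there is a register $\cC$ over $\F_{q_p}$ of order $u$ with clock $r'$ on which
$G=\langle\Phi\rangle$ acts freely, with $\#G=r_p$. Moreover, $p$ divides $\#\cC/\#G$. Hence,
Lemma~\ref{l.euler}(a) with $k=v$ and $m=1$ yields an $s_p$-periodic sequence $(y_j)$ in $\cC$. Let $Y$
be the array whose $j$-th column is $y_j$. The pair $(X,Y)$ has the periods $r'r_p$ and $s's_p$.

Suppose that its windows at $(i,j)$ and $(i',j')$ coincide. The coordinate $X$ shows that
$j\equiv j'\bmod s'$ and $i'=i+kr'$ for some $k\in\Z$. For $0\leq t<v$, the points $y_{j+t}$ and
$\Phi^ky_{j'+t}$ of $\cC$ then agree on $[i,i+u)$, so they are equal. By the choice of $(y_j)$, we
obtain that $j\equiv j'\bmod s_p$ and that $r_p$ divides $k$. Hence $i\equiv i'\bmod r'r_p$ and
$j\equiv j'\bmod s's_p$.
\end{proof}

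\subsection{One wide and one tall prime}
We now turn to the situation described in the introduction. In the preceding proof, a wide prime uses a
vertical phase and a tall prime uses a horizontal phase. When only two such primes are present, each
has to supply the phase for the other. To break this circle, we first construct a register with some
points that can be recognised at an unknown position.

\begin{lem}\label{l.markers}
Let $q$ be a power of an odd prime $p$, and let $a$ be a power of $p$ with $1\leq a\leq u$. Let
$m\geq u(u-1)$ be coprime to $p$. Then there exist a register $\cC$ over $\F_q$ of order $u$ with clock
$m$ and a proper subset $\cC'\subsetneq\cC$ such that
\begin{itemize}
\item[(i)] all cycles of the return permutation of $\cC$ have length $a$;
\item[(ii)] $\sigma\cC'=\cC'$, and all points of $\cC'$ have least period $a$;
\item[(iii)] $(\#\cC')^v/a\geq 3^v$.
\end{itemize}
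\end{lem}
\begin{proof}
We first show that for $2\leq k\leq u$ there is a linear register $\cK_k$ of order $k$ with clock $m$
which consists of $m$-periodic sequences and contains the constant ones. Since $q\geq 3$, every nonzero
element of $\F_q$ is a sum of two nonzero elements. Starting from $1+(-1)=0$, we can therefore find
nonzero $\lambda_0,\ldots,\lambda_k\in\F_q$ with sum $0$. The $(k+1)$-periodic sequences with
$\sum_{t=0}^k\lambda_tx_t=0$ define a linear bridge of order $k$ and length $k+1$. This bridge contains
the constant words and induces the identity. The same holds for the concatenation of $k$ rotation
bridges. As $m\geq k(k-1)$ is a nonnegative integer combination of $k$ and $k+1$, we obtain $\cK_k$ by
concatenation.

If $a=1$, we take $\cC=\cK_u$ and let $\cC'$ be the set of constant sequences.

Now suppose that $a>1$, so that $3\leq a\leq u$. Let $D=\sigma-\Id$ and $\cK=\cK_{u-a+2}$. The kernel of
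$D$ consists of the constant sequences and is contained in $\cK$. Hence $D\cK$ has $q^{u-a+1}$ elements.
They realise every word of length $u-a+1$ at every position, so $D\cK$ is a register of that order.
Denoting the constant sequence $1$ by $\mathbf 1$, we let
\[
\cC \ = \ \left\{x\mid D^{a-1}x\in\mathbf 1+D\cK\right\} \qquad\text{and}\qquad
\cC' \ = \ \left\{x\mid D^{a-1}x=\mathbf 1\right\} \ .
\]
By Lemma~\ref{l.lift}(a), $\cC$ is a register of order $u$ with clock $m$. The subset $\cC'$ is
shift-invariant and has $q^{a-1}<q^u$ elements. Since $q^{(a-2)v}\geq a$, this gives (iii). Further,
$D^a=\sigma^a-\Id$ annihilates $\cC'$, whereas $D^{a/p}=\sigma^{a/p}-\Id$ annihilates no point of
$\cC'$, because $a/p\leq a-1$. This proves (ii).

Consider the finite space of $m$-periodic sequences whose sum over a period is zero. As $p\nmid m$, it
contains no nonzero constant sequence, so that $D$ acts bijectively on it. This space contains $D\cK$.
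Therefore every $x\in\cC$ is the sum of an $m$-periodic sequence and a point $x'\in\cC'$. It follows
that $\Phi^kx=x$ if and only if $\sigma^{mk}x'=x'$, that is, if and only if $a$ divides $k$. This
proves (i).
\end{proof}

\begin{prop}\label{p.two_primes}
If $p$ is wide and $\ell$ is tall, then there exists a perfect map of type
$(r_pr_\ell,s_ps_\ell;u,v)$ on $q_pq_\ell$ letters.
\end{prop}
\begin{proof}
The two primes are distinct, so we may assume after a transposition that $p$ is odd. We write
\[
q=q_p \ , \quad Q=q_\ell \ , \quad a=r_p \ , \quad b=s_\ell \ , \quad
R=r_\ell=Q^{uv}/b \ , \quad S=s_p=q^{uv}/a \ ,
\]
and let $m=Q^u$. Note that $m\geq 2^u\geq u(u-1)$. By (\ref{e.wide}), $b$ divides $Q^{v-1}$, and hence
$m$ divides $R$. We construct an array $Y$ over $\F_q$ and an array $X$ over $\F_Q$ such that $(X,Y)$ is
a perfect map of type $(aR,bS;u,v)$.\smallskip

{\em Step 1: the columns of $Y$.} Let $\cC'\subsetneq\cC$ be given by Lemma~\ref{l.markers}. The group
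$G=\langle\Phi\rangle$ has odd order $a$, acts freely on $\cC$ and preserves $\cC'$. We apply
Lemma~\ref{l.euler}(b) to these data, with $k=v$, and obtain an $S$-periodic sequence $(y_j)$ in $\cC$.
Let $Y$ be the array whose $j$-th column is $y_j$. It has the periods $am$ and $S$. Moreover, with
$M=(\#\cC')^v/a$, we have $2v<M<S$ and
\begin{equation}\label{e.marked}
y_j,\ldots,y_{j+v-1}\in\cC' \quad\Longleftrightarrow\quad 0\leq (j\bmod S)<M \ .
\end{equation}
We call such indices $j$ {\em marked}.\smallskip

{\em Step 2: a register with a short hole.} By Lemma~\ref{l.prescribe}(b), there is a triangular
permutation $T'$ of $\F_Q^{v-1}$ whose cycles all have length $b$. Denote by $\Sigma(w)$ the sum of the
letters of $w\in\F_Q^v$. We define a permutation $T$ of $\F_Q^v$ by applying $T'$ to the first $v-1$
letters and choosing the last letter such that $\Sigma(Tw)=\Sigma(w)$. Then $T$ is triangular and
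$T^b=\Id$.

Choose $H$ with $v\leq H<2v$ and $H\equiv S\bmod v$. By Lemma~\ref{l.prescribe}(a), there is a bridge of
length $H$ that induces $T$. We concatenate it with $S-H$ rotation bridges. As $v$ divides $S-H$, this
gives a register over $\F_Q$ of order $v$ with clock $S$ and return permutation $T$. Let $\xi^w$ be its
unique point with $\xi^w_{[0,v)}=w$, so that $\sigma^S\xi^w=\xi^{Tw}$. Both $T$ and the cyclic rotation
preserve $\Sigma$, and we have $H<M$. Consequently,
\begin{equation}\label{e.sum}
\Sigma\big(\xi^w_{[j,j+v)}\big) \ = \ \Sigma(w) \qquad\text{whenever $j$ is not marked} \ .
\end{equation}

{\em Step 3: the rows of $X$.} Let $(d_i)$ be a de Bruijn sequence for words of length $u$ over $\F_Q$,
which has period $m$. Further, apply Lemma~\ref{l.euler}(a) to the action of $\langle T'\rangle$ on
$\F_Q^{v-1}$, with $k=u$ and the present value of $m$. This is possible because $m$ is even whenever $b$
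is even. We obtain a sequence $(e_i)$ in $\F_Q^{v-1}$ with period $mQ^{u(v-1)}/b=R$. Let
$w^{(i)}\in\F_Q^v$ be the word that starts with $e_i$ and satisfies $\Sigma(w^{(i)})=d_i$. Then, for
all $i,i',k\in\Z$,
\begin{equation}\label{e.rows}
w^{(i+t)}=T^kw^{(i'+t)} \text{ for all } 0\leq t<u \quad\Longrightarrow\quad
i\equiv i'\bmod R \ \text{ and } \ b\mid k \ .
\end{equation}
Indeed, applying $\Sigma$ shows that $i\equiv i'\bmod m$, and the conclusion then follows from the
choice of $(e_i)$. Let $X$ be the array whose $i$-th row is $\xi^{w^{(i)}}$. It has the periods $R$ and
$bS$, so that $(X,Y)$ has the periods $aR$ and $bS$.\smallskip

{\em Step 4: a window determines its position.} Suppose that the windows of $(X,Y)$ at $(i,j)$ and
$(i',j')$ coincide. Since $\cC'$ is shift-invariant and $\cC$ is a register of order $u$, a point of
$\cC$ belongs to $\cC'$ as soon as one of its subwords of length $u$ occurs anywhere in a point of
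$\cC'$. By (\ref{e.marked}), $j$ and $j'$ are therefore either both marked or both unmarked. We claim
that in either case
\begin{equation}\label{e.claim}
j\equiv j'\bmod S \qquad\text{and}\qquad i\equiv i'\bmod a \ .
\end{equation}

Assume first that both are marked. For $0\leq t<v$, the points $y_{j+t}$ and $\sigma^{i'-i}y_{j'+t}$ of
$\cC'$ agree on $[i,i+u)$, so they are equal. Since $m$ and $a$ are coprime, we can choose $k$ with
$km\equiv i'-i\bmod a$. Then $\sigma^{i'-i}=\Phi^k$ on $\cC'$, and hence $y_{j+t}=\Phi^ky_{j'+t}$.

Now assume that both are unmarked. By (\ref{e.sum}), the row sums of the window of $X$ at $(i,j)$ are
$d_i,\ldots,d_{i+u-1}$, and likewise for $(i',j')$. Hence $i'-i=km$ for some $k\in\Z$. For $0\leq t<v$,
the points $y_{j+t}$ and $\Phi^ky_{j'+t}$ of $\cC$ agree on $[i,i+u)$, so that again
$y_{j+t}=\Phi^ky_{j'+t}$.

In both cases, the choice of $(y_j)$ implies that $j\equiv j'\bmod S$ and $a\mid k$. This proves
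(\ref{e.claim}).

Finally, write $j'=j+k'S$. For $0\leq t<u$, the points $\xi^{w^{(i+t)}}$ and
$\sigma^{k'S}\xi^{w^{(i'+t)}}$ of the register from Step 2 agree on $[j,j+v)$. Therefore
$w^{(i+t)}=T^{k'}w^{(i'+t)}$, and (\ref{e.rows}) yields $i\equiv i'\bmod R$ and $b\mid k'$. As $a$ and
$R$ are coprime, we conclude that $i\equiv i'\bmod aR$ and $j\equiv j'\bmod bS$.
\end{proof}

\subsection{The general case}

\begin{proof}[\textit{\bfseries Proof of Theorem~\ref{t.maps}}]
If some prime divisor of $c$ is central, the statement follows from Theorem~\ref{t.paterson}(b) and
Lemma~\ref{l.add}. If there are both a wide and a tall prime, it follows from
Proposition~\ref{p.two_primes} and Lemma~\ref{l.add}.

Up to transposition, it remains to treat the case where all primes are wide. By (\ref{e.wide}), $r$
then divides $c^{u-1}$. Since $r>u$, Theorem~\ref{t.factors} provides a perfect factor $\cZ$ of type
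$(r;u)$ on $c$ letters. The shift generates a free action of $\Z_r$ on $\cZ$. The number $\#\cZ/r=c^u/r$
is a multiple of $c$, and hence even if $r$ is even. Lemma~\ref{l.euler}(a) with $k=v$ and $m=1$
therefore yields a sequence $(y_j)$ in $\cZ$ with period $c^{uv}/r=s$.

Let $Y$ be the array whose $j$-th column is $y_j$. If its windows at $(i,j)$ and $(i',j')$ coincide,
then $y_{j+t}=\sigma^{i'-i}y_{j'+t}$ for all $0\leq t<v$. Thus $j\equiv j'\bmod s$ and
$i\equiv i'\bmod r$, so that $Y$ is a perfect map of type $(r,s;u,v)$.
\end{proof}

\end{document}
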